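# The Fluted Fragment with Transitive Relations: Shorter Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratt-Hartmann and Tendera proved that satisfiability for the $m$-variable fluted fragment with equality and one transitive relation is in $m$-NExpTime. We give a short, self-contained proof. Every satisfiable two-variable sentence has a model built from finitely many cliques, each used once or repeated along $\mathbb Z$, and such a model can be guessed and checked directly. The same construction puts finite satisfiability in $m$-NExpTime, one exponential below their bound. We also shorten the proofs that two transitive relations with equality, or three without it, cause undecidability.

## 1. Introduction

In the *fluted fragment* $\mathcal{FL}$ of first-order logic, every atom takes as its arguments the most recently quantified variables, in the order of their quantification. For example, "every editor sends some paper to every referee" is fluted:
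$$\forall x_1(\mathrm{editor}(x_1)\to\exists x_2(\mathrm{paper}(x_2)\wedge\forall x_3(\mathrm{referee}(x_3)\to\mathrm{sends}(x_1,x_2,x_3)))).$$
The transitivity axiom is not fluted, so transitivity has to be imposed as a constraint on structures.

The fragment grew out of work of Quine [12] and was given its present form by Purdy [11]. It has the finite model property, but its satisfiability problem is non-elementary [7]. Pratt-Hartmann and Tendera showed that the finite model property survives the addition of one transitive relation [8], even with counting quantifiers [10]. It fails once equality is added to the transitive relation. The main theorem of their paper [9] is that satisfiability nevertheless remains decidable, in $m$-NExpTime for $m$ variables. Michaliszyn [4] has recently decided full two-variable logic with one transitive relation, by a more involved argument that gives the weaker bound 2-ExpSpace.

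Our main purpose is to simplify the proof of this theorem. The proof in [9] reduces sentences to eight basic forms, using resolution, duplication of non-royal elements and minimal covers. It then introduces quadratic structures, certificates subject to six conditions, and a satisfaction relation for certificates, which is verified form by form in both directions. We need none of these. Our algorithm guesses a finite description of an infinite structure and checks that the structure is a model. The only real work is to turn an arbitrary model into one with such a description, which takes one definition and two short verifications. The table lists what is proved here.

| Distinguished predicates | Result in [9] | This paper |
|---|---|---|
| one transitive, with $=$ | Sat in $m$-NExpTime | Theorem 11 |
| one transitive, with $=$ | FinSat in $(m+1)$-NExpTime, using [6] | in $m$-NExpTime, Theorem 11 |
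| two transitive, with $=$ | Sat and FinSat undecidable | Theorem 13 |
| three transitive | Sat and FinSat undecidable | Theorem 15 |

Several ideas come from earlier work. Describing a clique by the types in and above it, isolating the cliques that cannot be copied, and using indexed copies as witnesses all appear in [8, 9]. Our construction combines these with transitive filtration and bulldozing from modal logic [13]. A pair of "required" and "permitted" relations, obeying a law like our Lemma 5(ii), also appears in [4]. Bounding the size of cliques is a standard step [14]. Our elimination of variables uses the homogeneity idea of Kojelis [3]. The grid in Sec. 4.1 is essentially that of [9], and only its verification is shorter. Sec. 4.2 keeps the idea of transfer formulas from [9], but replaces the boustrophedon by a counter machine. Counter machines have been used for other logics with equivalence relations, for example in [2].

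## 2. Preliminaries

Signatures are relational and may contain nullary predicates. Domains are non-empty. The sets $\mathcal{FL}^{[k]}$ are generated by three rules:

- an atom $p(x_\ell,\dots,x_k)$ with a contiguous, possibly empty, list of arguments is in $\mathcal{FL}^{[k]}$, and so is $x_{k-1}=x_k$ when equality is allowed;
- $\mathcal{FL}^{[k]}$ is closed under Boolean combinations;
- if $\chi\in\mathcal{FL}^{[k+1]}$, then $\exists x_{k+1}\chi$ and $\forall x_{k+1}\chi$ are in $\mathcal{FL}^{[k]}$.

For $m\ge2$, the logic $\mathcal{FL}^m_=k\mathrm T$ consists of the sentences of $\mathcal{FL}^{[0]}$ in the variables $x_1,\dots,x_m$, with equality and $k$ distinguished binary predicates that must denote transitive relations. We drop the subscript when equality is absent. All other predicates are *ordinary*.

### 2.1. Variable-free syntax and normal form

As in [9], we omit variables. Thus a predicate of arity $k$, evaluated at a tuple, reads the last $k$ entries of that tuple. The *arity* of a quantifier-free formula is the largest arity of its predicates. A sentence of $\mathcal{FL}^m_=1\mathrm T$ is in *normal form* if it is
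$$\bigwedge_{i\in I}\forall^{m-1}(\mu_i\to Q_i\chi_i),\tag{1}$$
where $I\neq\emptyset$, each $Q_i$ is $\exists$ or $\forall$, and $\mu_i,\chi_i$ are quantifier-free, of arity at most $m-1$ and $m$ respectively.

**Lemma 1.** *From an $\mathcal{FL}^m_=1\mathrm T$-sentence we can compute, in polynomial time, one in normal form that is satisfiable over the same domains.*

*Proof.* Write $\forall$ as $\neg\exists\neg$. Replace an innermost quantified subformula $\exists\chi\in\mathcal{FL}^{[k]}$ by a fresh $k$-ary predicate $p$. Add the conjuncts $\forall^{m-1}(p\to\exists\chi)$ and $\forall^{m-1}(\neg p\to\forall\neg\chi)$, which say exactly that $p$ is equivalent to $\exists\chi$. Repeating this reduces the original sentence to a Boolean combination $\theta$ of nullary predicates, which we write as $\forall^{m-1}(\top\to\forall\theta)$. ∎

### 2.2. Types and cliques

Let $T$ be transitive. The *type* of an element records the truth values of the nullary and unary predicates at that element. The relation "$a=b$ or $T[a,b]$" is a preorder. Its equivalence classes are called *cliques*, and it induces a partial order $\le$ on them. If $a$ and $b$ lie in different cliques $X$ and $Y$, then $T[a,b]$ holds if and only if $X<Y$.

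## 3. The decidability of fluted logic with one transitive relation and equality

Sec. 3.1 introduces a class of infinite structures that can be checked in finite time. Sec. 3.2 shows that these suffice for two variables, and Sec. 3.3 removes the remaining variables.

Until Sec. 3.3, fix a sentence $\varphi$ of the form (1) with $m=2$. Let $n$ be its length and put $s=|I|$. There are at most $2^n$ types.

### 3.1. Frames and ladders

A *frame* is a structure interpreting $T$, transitively, together with the nullary and unary predicates of $\varphi$. An element $a$ of a frame $\mathfrak A$ is *good* if the ordinary binary predicates can be defined on $\{a\}\times A$ so that $a$ satisfies every $\mu_i\to Q_i\chi_i$. By flutedness, no other pairs are relevant to $a$. Since the sets $\{a\}\times A$ are disjoint, *a frame expands to a model of $\varphi$ if and only if all its elements are good.*

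The *aspect* of $b$ from $a$ consists of the type of $b$ and the truth values of $a=b$ and $T[a,b]$. An element $u$ of a frame $\mathfrak B$ *imitates* an element $a$ of a frame $\mathfrak A$ if:

- **(I1)** every aspect seen from $u$ is seen from $a$;
- **(I2)** for $k\le s$, if at least $k$ elements have a given aspect from $a$, then at least $k$ elements have that aspect from $u$.

**Lemma 2.** *If $u$ imitates a good element $a$, then $u$ is good.*

*Proof.* Define the ordinary binary predicates on $\{a\}\times A$ as goodness allows. Choose a set $W$ of at most $s$ elements containing the witnesses that $a$ needs. By (I2) and (I1), there is an aspect-preserving map $f:B\to A$ whose image includes $W$. Necessarily $f(u)=a$, so $u$ and $a$ have the same type.

For each ordinary binary $r$, let $r[u,v]$ hold just when $r[a,f(v)]$ does. Then $(u,v)$ and $(a,f(v))$ satisfy the same quantifier-free fluted formulas. The universal requirements hold at $u$ because $f$ is total, and the existential ones because its image includes $W$. ∎

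**Lemma 3.** *If $\varphi$ has a (finite) model, it has a (finite) model in which each clique contains at most $s+1$ elements of each type.*

*Proof.* In the frame of a model, keep $s+1$ elements of each type in each clique, or all of them if there are fewer. Let $a$ be kept. The elements other than $a$ with a given clique and type share their aspect from $a$, and either all or at least $s$ of them are kept. So $a$ in the new frame imitates $a$ in the old one, and Lemma 2 applies. ∎

Let $K$ and $L$ be disjoint finite sets. A *ladder* of *width* $|K|+|L|$ is a frame with domain $(K\times\{0\})\cup(L\times\mathbb Z)$ in which:

- the type of $(a,i)$ depends only on $a$;
- whether $T[(a,i),(b,j)]$ holds depends only on $a$, $b$ and, if both lie in $L$, the sign of $j-i$.

We call $i$ the *level* of $(a,i)$. The *window* of a ladder is its restriction to the levels $-s,\dots,s$.

**Lemma 4.** *Whether there is a ladder of width at most $w$ whose elements are all good can be decided non-deterministically in time polynomial in $n+w$.*

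*Proof.* Guess $K$, $L$, the types and the finite table defining $T$. Three elements occupy at most three levels, so $T$ is transitive if and only if it is transitive in the window. Shifting $L\times\mathbb Z$ is an automorphism, so we need only test the goodness of elements $u$ on level $0$.

An element $(b,j)$ with $j>s$ has the same aspect from $u$ as each of $(b,1),\dots,(b,s)$, and symmetrically for $j<-s$. Hence $u$ in the ladder and $u$ in the window imitate each other. By Lemma 2, it suffices to test goodness in the window, which we do by guessing the ordinary binary predicates there. ∎

### 3.2. The logic $\mathcal{FL}^2_=1\mathrm T$

Let $\mathfrak A$ be the frame of a model given by Lemma 3, and let $\Pi$ be the set of types realized in it. The letters $X,Y,Z$ range over its cliques. Define
$$\begin{aligned}
C(X)&=\{\pi\in\Pi:\ \pi\text{ occurs in }X\},\\
F(X)&=\{\pi\in\Pi:\ X\le Z\text{ for every }Z\text{ in which }\pi\text{ occurs}\},\\
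G(X)&=\{\pi\in\Pi:\ Z\le X\text{ for some }Z\text{ in which }\pi\text{ occurs}\}.
\end{aligned}$$
Write $X\ll Y$ if $F(X)\cap G(Y)\ne\emptyset$, and call $X$ *central* if $X\ll X$. Let $S(X)$ be the set of types occurring in non-central cliques strictly above $X$. The *kind* of $X$ is the quadruple $(C(X),F(X),G(X),S(X))$. Finally, write
$$\begin{aligned}
X\trianglelefteq Y&\quad\text{if } F(Y)\subseteq F(X)\text{ and }G(X)\subseteq G(Y),\\
X\prec Y&\quad\text{if } X\trianglelefteq Y\text{ and }C(Y)\cup S(Y)\subseteq S(X).
\end{aligned}$$
These three relations, and centrality, depend only on kinds. The relation $\prec$ is transitive. Intuitively, $X\ll Y$ says that copies of $X$ must lie below copies of $Y$, and $X\prec Y$ says that they may.

**Lemma 5.**

- *(i) $X\ll Y$ implies $X\le Y$, which implies $X\trianglelefteq Y$.*
- *(ii) If $X'\trianglelefteq X\ll Y\trianglelefteq Y'$, then $X'\ll Y'$.*
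- *(iii) If $X<Y$ and $Y$ is not central, then $X\prec Y$.*
- *(iv) A central clique is the only clique of its kind.*

*Proof.* If $\pi\in F(X)\cap G(Y)$, then $\pi$ occurs in some $Z\le Y$, and $X\le Z$. This gives the first half of (i). The second half, (ii) and (iii) are immediate from the definitions. If $Y$ has the kind of a central $X$, then $X\ll Y\ll X$, so $X=Y$ by (i). ∎

Choose one *representative* clique of each realized kind, and write $Y^*$ for the representative of the kind of $Y$. A *cell* is a pair $(X,i)$, where $X$ is a representative and $i\in\mathbb Z$, with $i=0$ if $X$ is central. Put $(X,i)\sqsubset(Y,j)$ if the two cells are distinct and at least one of the following holds:

- **(O1)** $X\ll Y$;
- **(O2)** $X\prec Y$ and $i<j$.

In either case $X\trianglelefteq Y$. If one of $X,Y$ is central, then $X\trianglelefteq Y$ implies $X\ll Y$ by Lemma 5(ii). Together with Lemma 5(i), this shows that, for distinct cells,
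$$\text{if $X$ or $Y$ is central, then}\quad (X,i)\sqsubset(Y,j)\iff X\le Y.\tag{2}$$

**Lemma 6.** *The relation $\sqsubset$ is a strict partial order.*

*Proof.* It is irreflexive by definition. Suppose $(X,i)\sqsubset(Y,j)\sqsubset(Z,k)$. If both steps satisfy (O2), then $(X,i)\sqsubset(Z,k)$ by (O2). Otherwise $X\ll Z$ by Lemma 5(ii), and it remains to show that $(X,i)\ne(Z,k)$. If these cells were equal, $X$ would be central, and (2) would give $X\le Y\le X$. Then $Y=X$ and $i=j=0$, although $(X,i)\neq(Y,j)$. ∎

We now define a frame $\mathfrak B$. Each cell $(X,i)$ contributes a copy $X\times\{i\}$ of the substructure of $\mathfrak A$ on $X$. Between elements of different cells, $T$ holds according to $\sqsubset$. By Lemma 6, $T$ is transitive. By (2), $\mathfrak B$ is a ladder, with $K$ the union of the central cliques and $L$ the union of the other representatives. There are at most $16^{|\Pi|}$ kinds, so its width is at most
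$$w=16^{2^n}(s+1)2^n.$$

For example, $\forall\exists T\wedge\forall\forall(T\to\neg{=})$ has the model $(\mathbb N,<)$ but no finite model. Here $\{0\}$ is central and all other cliques are of one kind, so $\mathfrak B$ is a least element followed by a copy of $\mathbb Z$.

**Lemma 7.** *Every element $u=(a,i)$ of $\mathfrak B$ imitates $a$.*

*Proof.* Let $c=(X,i)$ be the cell of $u$.

(I1) Let $v=(b,j)$ lie in the cell $d=(Y,j)$, and let $\pi$ be the type of $b$. In each case we find an element whose aspect from $a$ is that of $v$ from $u$.

- If $d=c$, take $b$.
- If $c\sqsubset d$ by (O1), then $X\le Y$. Also $X\ne Y$, since otherwise $X$ is central and $c=d$. Again take $b$.
- If $c\sqsubset d$ by (O2), then $\pi\in C(Y)\subseteq S(X)$. Take an element of type $\pi$ in a clique strictly above $X$.
- If $d\ne c$ and $c\not\sqsubset d$, then $X\ll Y$ fails. As $\pi\in G(Y)$, we have $\pi\notin F(X)$. Take an element of type $\pi$ in a clique $Z$ with $X\not\le Z$.

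(I2) Fix an aspect, and consider the elements $b$ having that aspect from $a$. If $b\in X$, then $(b,i)$ has that aspect from $u$. If $b$ lies in a central clique other than $X$, then that clique is a representative by Lemma 5(iv), and $(b,0)$ has that aspect from $u$ by (2). Different elements $b$ give different elements of $\mathfrak B$. So we are done unless some such $b$ lies in a non-central clique $Y\ne X$.

In that remaining case, choose $b^*\in Y^*$ of the same type as $b$.

- If $X<Y$, then $X\prec Y^*$ by Lemma 5(iii). Every $(b^*,j)$ with $j>i$ has the required aspect.
- If $X\not\le Y$, then $X\ll Y^*$ fails by Lemma 5(i). Every $(b^*,j)$ with $j<i$ has the required aspect.

Either way, the aspect is seen from $u$ infinitely often. ∎

**Lemma 8.** *The satisfiability problem for $\mathcal{FL}^2_=1\mathrm T$ is in 2-NExpTime.*

*Proof.* By Lemma 1, we may assume normal form. If $\varphi$ is satisfiable, Lemmas 7 and 2 give a ladder of width at most $w$ whose elements are all good. Conversely, any such ladder expands to a model. Apply Lemma 4. ∎

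The next lemma is needed only for finite satisfiability.

**Lemma 9.** *If $\varphi$ has a finite model, it has one with at most $(2s+1)w$ elements. Hence finite satisfiability for $\mathcal{FL}^2_=1\mathrm T$ is in 2-NExpTime.*

*Proof.* Take $\mathfrak A$ finite. Use only the cells on levels $-s,\dots,s$, and replace (O2) by

- **(O2′)** $X\prec Y$, $S(X)\ne S(Y)$ and $j>0$.

Like (O2), this condition is transitive and irreflexive, and it implies $X\prec Y$. Nothing else about (O2) was used in proving (2) and Lemmas 6 and 7, except in the remaining case of (I2). There $b$ lies in a non-central clique $Y\neq X$, and we now argue as follows.

- If $X<Y$, use finiteness to choose $b$ so that $Y$ is maximal among the non-central cliques above $X$ containing its type. That type lies in $S(X)\setminus S(Y)$. Hence $(b^*,1),\dots,(b^*,s)$ have the required aspect.
- If $X\not\le Y$, every $(b^*,j)$ with $-s\le j\le0$ and $j\ne i$ has the required aspect.

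Either way, the aspect is seen at least $s$ times. By Lemma 2, the resulting frame expands to a model. A model of this size can be guessed and checked in doubly exponential time. ∎

### 3.3. The logic $\mathcal{FL}^m_=1\mathrm T$

**Lemma 10.** *Let $m\ge2$. From a normal-form $\mathcal{FL}^{m+1}_=1\mathrm T$-sentence $\varphi$ we can compute, in exponential time, a normal-form $\mathcal{FL}^m_=1\mathrm T$-sentence $\psi$ that is satisfiable over the same domains.*

*Proof.* Write $\varphi=\bigwedge_{i\in I}\forall^m(\mu_i\to Q_i\chi_i)$. Its $(m+1)$-ary predicates are ordinary, since $m\geq 2$, and they do not occur in the $\mu_i$. For $J\subseteq I$, put
$$\mu_J=\bigwedge_{i\in J}\mu_i\wedge\bigwedge_{i\in I\setminus J}\neg\mu_i .$$
Take a fresh $(m-1)$-ary predicate $q_J$ and, for each $(m+1)$-ary predicate $r$, a fresh $m$-ary predicate $r_J$. Obtain $\chi_i^J$ from $\chi_i$ by replacing each such $r$ with $r_J$. Let
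$$\psi=\bigwedge_{J\subseteq I}\Big(\forall^{m-1}\big(\top\to\forall(\mu_J\to q_J)\big)\wedge\bigwedge_{i\in J}\forall^{m-1}\big(q_J\to Q_i\chi_i^J\big)\Big).$$
Below, $\bar b$ ranges over $(m-1)$-tuples.

Given a model of $\varphi$, let $q_J[\bar b]$ hold just when $\mu_J[a\bar b]$ holds for some $a$. In that case choose one such $a$, and give $r_J[\bar bc]$ the truth value of $r[a\bar bc]$ for all $r$ and $c$. Then $\chi_i^J[\bar bc]$ is equivalent to $\chi_i[a\bar bc]$, so $\psi$ holds.

Given a model of $\psi$, each tuple $a\bar b$ satisfies exactly one $\mu_J$, and then $q_J[\bar b]$ holds. Give $r[a\bar bc]$ the truth value of $r_J[\bar bc]$ for this $J$ and all $r$ and $c$. The same equivalence shows that $a\bar b$ satisfies $Q_i\chi_i$ for every $i\in J$. So $\varphi$ holds. ∎

**Theorem 11.** *For every $m\ge2$, the satisfiability and finite satisfiability problems for $\mathcal{FL}^m_=1\mathrm T$ are in $m$-NExpTime.*

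*Proof.* Apply Lemma 1, and then Lemma 10 $m-2$ times. This yields a two-variable sentence of $(m-2)$-fold exponential size, satisfiable over the same domains. Now use Lemma 8 or Lemma 9. ∎

## 4. Fluted logic with more transitive relations

This section is independent of Sec. 3. In each case we start from two recursively inseparable sets. We map members of the first to finitely satisfiable sentences, and members of the second to unsatisfiable ones. It follows that satisfiability and finite satisfiability are both undecidable.

### 4.1. The case of two transitive relations

A *tiling system* is a finite set of tiles with relations $H$ and $V$ listing the permitted horizontal and vertical neighbours.

**Proposition 12** (see [1, Sec. 3.1]). *The systems that tile $\mathbb N^2$ periodically in both directions are recursively inseparable from those that do not tile $\mathbb N^2$.*

Consider a torus $\mathbb Z_{8N}^2$. Its *1-blocks* are the sets $\{2x,2x+1\}\times\{2y,2y+1\}$. Such a block is a *source* if $x+y$ is even and a *sink* otherwise. The *2-blocks* are the translates of the 1-blocks by $(1,1)$. Two points differing by a unit vector share a $k$-block for exactly one $k\in\{1,2\}$, and we say that they form a *$k$-edge*. Every 2-edge joins a source to a sink.

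**Theorem 13.** *Satisfiability and finite satisfiability for $\mathcal{FL}^2_=2\mathrm T$ are undecidable.*

*Proof.* Take a unary predicate for each tile, and a unary predicate $c_p$ for each *address* $p\in\mathbb Z_8^2$. Our sentence says that each element has exactly one tile and one address, and has the further conjuncts
$$\begin{aligned}
&\forall(c_p\to\forall((T_1\vee T_2)\wedge c_p\to{=}))&&\text{for all }p,&&(3)\\
&\forall(c_p\to\exists(T_k\wedge c_q))&&\text{whenever }p,q\text{ form a }k\text{-edge},&&(4)\\
&\forall(c_p\to\forall(c_q\to(T_1\leftrightarrow T_2)))&&\text{for 2-edges with }p\text{ in a source},&&(5)\\
&\forall\big(c_p\wedge D\to\forall(T_k\wedge c_q\to\textstyle\bigvee_{(D,E)\in H}E)\big)&&\text{for tiles }D\text{ and }k\text{-edges with }q=p+(1,0),&&(6)
\end{aligned}$$
together with the analogue of (6) for $V$ and $q=p+(0,1)$.

A periodic tiling yields a tiling of some $\mathbb Z_{8N}^2$. Assign addresses modulo 8, and let $T_2$ relate points in the same 2-block. Let $T_1$ relate points in the same 1-block, and also each point of a source to each point of the four adjacent sinks. Both relations are transitive, and (4) holds. Related points differ by at most 3 in each coordinate. So they are equal if their addresses are equal, and neighbours if their addresses are neighbours. This gives (3), (5) and (6).

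Conversely, take any model. Suppose $T_k[a,b]$, where the addresses of $a$ and $b$ form a $k$-edge. By (4), $T_k[b,a']$ for some $a'$ with the address of $a$. Transitivity and (3) give $a'=a$, so $T_k[b,a]$. If also $T_k[a,b']$, where $b'$ has the address of $b$, then $T_k[b,b']$ and hence $b'=b$. Thus each $a$ has a unique right neighbour $h(a)$ and a unique upper neighbour $v(a)$, each related to $a$ in both directions by the appropriate $T_k$.

We claim that $vh(a)=hv(a)$. In the unit square whose lower left corner is the address of $a$, let the horizontal sides be $k$-edges and the vertical sides $l$-edges. By symmetry, assume $k\ge l$. It suffices to show that $T_k$ relates $v(a)$ and $vh(a)$ in some direction. If $k=l$, this follows by transitivity. Otherwise $k=2$ and $l=1$. Write $\{a,h(a)\}=\{b,b'\}$, where the address of $b$ is in a source. Then $T_1[b,b']$ by (5), so $T_1[v(b),v(b')]$ by transitivity, and $T_2[v(b),v(b')]$ by (5) again.

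By the claim and (6), giving $(x,y)$ the tile of $h^xv^y(a)$ defines a tiling of $\mathbb N^2$. Now apply Proposition 12. ∎

### 4.2. The case of three transitive relations

A *two-counter machine* has finitely many states, including an initial state $q_0$ and halting states $q_{\rm acc}$ and $q_{\rm rej}$. For each non-halting state $q$ and each outcome $\zeta$ of the two zero tests, it has one instruction $(q,\zeta)\mapsto(q',k,d)$. This instruction enters state $q'$ and increments ($d={+}$) or decrements ($d={-}$) counter $k\in\{1,2\}$. A counter at zero is never decremented, and both counters start at zero. Minsky's simulation of Turing machines [5] gives the following standard fact.

**Proposition 14.** *The machines that reach $q_{\rm acc}$ are recursively inseparable from those that reach $q_{\rm rej}$.*

We represent each step by two elements, one before it and one after it. For $k=1,2$, the relation $T_k$ links elements at which counter $k$ has the same value. The relation $T_0$ links an increment to the matching decrement, and it serves both counters.

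**Theorem 15.** *Satisfiability and finite satisfiability for $\mathcal{FL}^23\mathrm T$ are undecidable.*

*Proof.* Take unary predicates $q$ and $\hat q$ for each state $q$, together with $z_k$, $\mathrm{pre}_{k,d}$ and $\mathrm{post}_{k,d}$. Read $z_k$ as "counter $k$ is zero", and $\zeta$ as a conjunction $\pm z_1\wedge\pm z_2$. Our sentence has the following conjuncts, for all instructions, all states and $k=1,2$:
$$\begin{aligned}
&\exists(q_0\wedge z_1\wedge z_2)\wedge\forall\neg q_{\rm rej},&&(7)\\
&\forall\big(q\wedge\zeta\to\mathrm{pre}_{k,d}\wedge\exists(T_0\wedge T_{3-k}\wedge\mathrm{post}_{k,d}\wedge\hat{q'})\big)\quad\text{for }(q,\zeta)\mapsto(q',k,d),&&(8)\\
&\forall(\hat q\to\exists(T_1\wedge T_2\wedge q)),&&(9)\\
&\forall(\mathrm{post}_{k,+}\to\neg z_k)\wedge\forall(z_k\to\forall(T_k\to z_k))\wedge\forall(\neg z_k\to\forall(T_k\to\neg z_k)),&&(10)\\
&\forall(\mathrm{post}_{k,+}\to\forall(T_k\wedge\mathrm{pre}_{k,-}\to T_0)),&&(11)\\
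&\forall(\mathrm{pre}_{k,+}\to\forall(T_0\wedge\mathrm{post}_{k,-}\to T_k)).&&(12)
\end{aligned}$$

Suppose the machine accepts at time $N$. Take elements $a_0,b_0,\dots,b_{N-1},a_N$. Let $a_t$ carry the counter values at time $t$, and $b_t$ those at time $t+1$. These values determine the $z_k$, and $T_k$ is equality of the value of counter $k$. If step $t$ executes $(q,\zeta)\mapsto(q',k,d)$, make $q$ and $\mathrm{pre}_{k,d}$ true at $a_t$, and $\hat{q'}$ and $\mathrm{post}_{k,d}$ true at $b_t$. Make $q_{\rm acc}$ true at $a_N$.

If step $t$ moves counter $k$ between $v$ and $v+1$, in either direction, give $a_t$ and $b_t$ the tag $(k,v)$. Give $a_N$ a tag of its own, and let $T_0$ be equality of tags. Then (7)–(10) clearly hold. In (11), the two elements share a value $v+1$ of counter $k$, so both have tag $(k,v)$. In (12), they share a tag $(k,v)$, so both have value $v$. Thus we have a finite model.

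Now take any model. We choose elements $a_0,b_0,a_1,\dots$ along the run, so that $a_t$ satisfies the state at time $t$ and the correct outcome of the zero tests. Conjunct (7) supplies $a_0$. Given $a_{t-1}$ with a non-halting state, (8) and (9) supply $b_{t-1}$ and $a_t$, and $a_t$ has the right state. To check the zero tests, fix $k$, and let $v_r$ be the value of counter $k$ at time $r$.

*Claim.* If $r<r'\le t$, $v_r=v_{r'}$, and the counter is never smaller in between, then $T_k[a_r,a_{r'}]$.

We use induction on $r'-r$. If $r'=r+1$, then step $r$ changes the other counter, so $T_k[a_r,b_r]$ and $T_k[b_r,a_{r'}]$. If the value $v_r$ recurs strictly between $r$ and $r'$, use the inductive hypothesis twice. Otherwise, step $r$ increments counter $k$ and step $r'-1$ decrements it. Either $r+1=r'-1$, or $T_k[a_{r+1},a_{r'-1}]$ by induction. In both cases $T_k[b_r,a_{r'-1}]$, so $T_0[b_r,a_{r'-1}]$ by (11). Transitivity gives $T_0[a_r,b_{r'-1}]$. Hence $T_k[a_r,b_{r'-1}]$ by (12), and so $T_k[a_r,a_{r'}]$. This proves the claim.

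Let $r$ be least such that counter $k$ is at least $v_t$ at all times from $r$ to $t$. If $r=0$, then $v_t=0$, and $z_k$ passes from $a_0$ to $a_t$ by the claim and (10). If $r>0$, then step $r-1$ increments counter $k$ to $v_r=v_t>0$. So $b_{r-1}$ satisfies $\neg z_k$, which passes to $a_r$ and then to $a_t$ in the same way.

Thus the construction follows the whole run, and by (7) the machine does not reject. Now apply Proposition 14. ∎

Both sentences are easily written in guarded form. In our finite models, $T_2$ in Theorem 13 and all three relations in Theorem 15 are equivalences. So the corresponding corollaries of [9], on guarded sentences and equivalence relations, also follow.

## 5. Conclusions

For fluted logic with equality and one transitive relation, the two-variable case can be decided by guessing a ladder, and each further variable is removed by a single substitution. A small change to the ladder gives small finite models, which provides the improvement to the finite satisfiability bound anticipated in [9].

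We have not determined the exact complexity for fixed $m$. For two variables it lies between ExpSpace [10] and 2-NExpTime. Nor have we settled the case of two transitive relations without equality.
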